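\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HMF}{\mathrm{HMF}^{\rm gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}

\title[Stable objects near the Gepner point]{Stable objects near the Gepner point and attractor classes on quintic 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

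\begin{abstract}
We prove an existence theorem for stable objects at and near the Gepner point of any smooth hypersurface of degree at least five. In the lattice generated by the twists of the residue field, every class in a certain open cone is represented by a stable object. For quintic 3-folds the cone is explicit, and we give a Bogomolov-Gieseker type inequality of the same shape in the converse direction. As a consequence, the existence of stable objects predicted by the attractor mechanism holds, up to multiples, near the Gepner point of every Calabi-Yau hypersurface of dimension at least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Chern characters of stable objects}
On a K3 surface, the classes of stable objects are described by a single quadratic inequality.

\begin{thm}[\cite{Yos}, \cite{BM}]
Let $v$ be a primitive Mukai vector on a projective K3 surface, and $\sigma$ a generic stability condition in Bridgeland's component. There is a $\sigma$-stable object of class $v$ if and only if $v^2\ge -2$.
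\end{thm}

No such description is known for a smooth quintic 3-fold $X\subset\mathbb{P}^4$. Bogomolov-Gieseker (BG) type inequalities give necessary conditions. Sufficient conditions are of a different nature, since the Euler form is skew-symmetric and every class has virtual dimension zero.

We study this problem at the Gepner point. Put $\alpha=e^{2\pi\sqrt{-1}/5}$ and $H=c_1(\oO_X(1))$. Toda \cite{To2} conjectured that $D^b\Coh(X)$ has a Gepner type stability condition $\sigma_G$, and this is now a theorem \cite{OAI}, \cite{ALT}. Its central charge, normalized by $Z(\oO_X)=1$, is
\[
Z=\ch_0+\frac{1}{1-\alpha}\left(\ch_3-\frac{\alpha^3+2\alpha^2+3\alpha-1}{5}H\ch_2+\frac{3\alpha^3-9\alpha+16}{30}H^2\ch_1\right).
\]
Let $Z'$ be the Galois conjugate of $Z$, obtained by replacing $\alpha$ with $\alpha^2$. The pair $(Z,Z')$ identifies $H^{\rm even}(X,\R)$ with $\C^2$. Our first result says that the existence of stable objects is controlled by the ratio $|Z'|/|Z|$.

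\begin{thm}\label{thm:quintic}
Let $X\subset\mathbb{P}^4$ be a smooth quintic 3-fold.
\begin{enumerate}
\item Every $\sigma_G$-semistable object $E$ satisfies
\[
|Z'(E)|\le \sin(2\pi/5)^{-4}\,|Z(E)|=(1.222\cdots)\,|Z(E)|.
\]
\item Let $\gamma\neq0$ be an integral linear combination of the classes $\ch(\oO_X(j))$, $j\in\Z$, such that
\[
|Z'(\gamma)|\le \tfrac{1}{10}|Z(\gamma)|.
\]
Then there is a $\sigma_G$-stable object with Chern character $\gamma$. Such objects form a family of dimension greater than $|Z(\gamma)|^2/7$.
\end{enumerate}
\end{thm}

The lattice in (2) contains $5\ch(E)$ for every $E\in D^b\Coh(X)$. Counting lattice points, we obtain the following.

\begin{cor}\label{cor:count}
The phases of $\sigma_G$-stable objects on $X$ are dense in $\R$. For $M\gg0$, the number of their Chern characters with $|Z|\le M$ lies between two positive constant multiples of $M^4$.
\end{cor}

The existence statement holds in every degree $d\ge5$ and every dimension, and it persists on a neighborhood of the Gepner point which does not depend on the class. Let $W$ be a form of degree $d$ in $n\ge3$ variables defining a smooth hypersurface. The category $\HMF(W)$ of graded matrix factorizations has a Gepner type stability condition $\sigma_G$ by \cite{ALT}. The twists $\C(j)$ of the residue field generate a subgroup
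\[
\Lambda=\Z[t]/(1+t+\cdots+t^{d-1})\subset K(\HMF(W)),\qquad t^j=[\C(j)].
\]
Put $\zeta=e^{2\pi\sqrt{-1}/d}$. The central charge of $\gamma\in\Lambda$ is $\gamma(\zeta)$. For $\varepsilon>0$ we set
\[
\mathcal{C}_\varepsilon=\{0\neq\gamma\in\Lambda_\R : |\gamma(\zeta^k)|\le\varepsilon|\gamma(\zeta)| \text{ for } 2\le k\le d-2\}.
\]

\begin{thm}\label{thm:main}
For each $d\ge5$ there are constants $\varepsilon,c>0$ with the following property. Let $W$ be as above, and let $\sigma$ be a stability condition on $\HMF(W)$ whose slicing is at distance at most $1/(8d)$ from that of $\sigma_G$. Then every $\gamma\in\Lambda\cap\mathcal{C}_\varepsilon$ is the class of a $\sigma$-stable object, and such objects form a family of dimension at least $c|\gamma(\zeta)|^2$.
\end{thm}

By Orlov's theorem, this applies to the Kuznetsov components of Fano hypersurfaces and to the derived categories of Calabi-Yau hypersurfaces. In the latter case $\Lambda$ is generated by the line bundles $\oO_X(j)$. We call $0\ne\gamma\in\Lambda_\R$ an \emph{attractor class} for $\sigma$ if the function $\chi(\gamma,-)$ on $\Lambda$ is a real linear combination of $\Ree Z_\sigma$ and $\Imm Z_\sigma$.

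\begin{thm}\label{thm:attractor}
Let $X\subset\mathbb{P}^{d-1}$ be a smooth hypersurface of degree $d\ge5$. There is an open neighborhood $U\subset\Stab(X)$ of $\sigma_G$ such that, for every $\sigma\in U$, every attractor class for $\sigma$ which lies in $\Lambda$ is represented by a $\sigma$-stable object. In particular, every rational attractor class has a positive multiple which is so represented.
\end{thm}

\subsection{Background}
For a Calabi-Yau 3-fold, central charges are expected to be periods of the mirror manifold. An attractor class then corresponds to a 3-cycle whose class lies in $H^{3,0}\oplus H^{0,3}$. Such charges carry regular supersymmetric black holes \cite{FKS}, and are therefore predicted to be charges of stable objects \cite{Moo}, \cite{Den}. This prediction is distinct from Moore's conjecture on the algebraicity of attractor points. Denef, Greene and Raugas \cite{DGR} studied it numerically on the quintic. Douglas, Reinbacher and Yau \cite{DRY} turned its large volume approximation into a conjecture on the existence of stable sheaves.

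Theorem~\ref{thm:attractor} proves the prediction, for the exact periods and up to multiples, near the Gepner point (see Subsection~\ref{subsec:attr}). We do not prove it over the whole stringy K\"ahler moduli space. Nor do we determine the classes of stable objects between the two cones of Theorem~\ref{thm:quintic}. The object $\oO_X$ shows that the constant in (1) cannot be less than $1$.

The earlier work on $X$ which is closest to ours concerns inequalities and the construction of stability conditions. Li \cite{Li} constructed the first stability conditions on $X$, and Xu \cite{Xu} proved the strong BG inequality conjectured in \cite{To2}. The Gepner point was constructed for quintic 3-folds in \cite{OAI}, and for all smooth hypersurfaces by Aravena, Liu and Tevelev \cite{ALT}, who also obtained proper moduli spaces. Our results show that these moduli spaces are non-empty for an open cone of classes.

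\subsection{Idea of the proof}
We restrict $W$ to a general two dimensional linear subspace. Push-forward from the resulting category preserves stability, and $\Lambda$ is already contained in its Grothendieck group. This category has fractional Calabi-Yau dimension $2-4/d<2$, so its Euler form detects extensions. We choose an object of class $\gamma$ which is as close to semistable as possible. If it were unstable, an extension between its maximal destabilizing subobject and the quotient, taken in the opposite order, would improve it.

To find this extension we need a Hodge index theorem. For large $d$ the Euler form has too many negative directions. The main point is that the form $\chi(A,B)-\kappa\chi(A(1),B)$ has the required signature for a suitable $\kappa\ge0$, while stability determines the sign of $\chi(A(1),B)$.

The restriction step is Polishchuk's method \cite{Pol}, applied to hyperplane sections as in \cite{ALT}. Excluding Harder-Narasimhan types by means of the Euler form goes back to Dr\'ezet and Le Potier \cite{DLP}, and is related to Kac's fundamental region \cite{Kac}. Non-emptiness theorems in Kuznetsov components of Fano 3-folds, with numerical lattice of rank two, were proved by Li, Lin, Pertusi and Zhao \cite{LLPZ}.

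\subsection{Notation and convention}
We work over $\C$. Stability conditions are numerical and satisfy the support property. We write $\Hom^\ast(E,F)=\bigoplus_m\Hom(E,F[m])$, and $\chi$ for the Euler form. The members of a family whose dimension we state are pairwise non-isomorphic. Throughout, $d\ge5$.

\section{Background}

\subsection{Bridgeland stability conditions}
Let $\sigma=(Z_\sigma,\pP)$ be a stability condition \cite{Bri}. We denote by $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ the largest and smallest phases of the Harder-Narasimhan (HN) factors of $E\neq0$. For an interval $I$, the objects whose HN factors have phases in $I$ form an extension closed subcategory $\pP(I)$. The distance between slicings is
\[
\dist(\sigma,\sigma')=\sup_{E\neq0}\max_{\pm}|\phi^\pm_\sigma(E)-\phi^\pm_{\sigma'}(E)|.
\]
By the support property, the central charges of semistable objects form a set which meets every bounded subset of $\C$ in a finite set.

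The mass $m_\sigma(E)$ is the sum of $|Z_\sigma|$ over the HN factors of $E$. For a distinguished triangle $A\to E\to B$ we have, by \cite[Proposition~3.3]{Ike},
\begin{equation}\label{eq:mass}
m_\sigma(E)\le m_\sigma(A)+m_\sigma(B).
\end{equation}
We say that $\sigma$ has a \emph{mass-Hom bound} if for each object $G$ there is a constant $C_G$ with $\dim\Hom^\ast(G,E)\le C_Gm_\sigma(E)$ for all $E$. It suffices to check this for a set of objects $G$ which split-generates the category.

\begin{thm}[{\cite[Theorem~2.35]{HLR}}]\label{thm:HLR}
Let $\sigma$ be a stability condition with a mass-Hom bound on a smooth, proper and idempotent complete pretriangulated dg category. The semistable objects of fixed numerical class and phase form an open substack of finite type in the moduli stack of objects.
\end{thm}

We use this theorem only to pass from semistable objects to families of stable objects.

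\subsection{Graded matrix factorizations}
Let $W\in\C[x_1,\dots,x_n]$, $n\ge1$, be a form of degree $d$ with an isolated singularity, and let $R=\C[x_1,\dots,x_n]/(W)$. We identify $\dD=\HMF(W)$ with the graded singularity category of $R$. The following facts are standard (cf.~\cite{Orl}, \cite{Dyc}, \cite{To1}).

The category $\dD$ is idempotent complete, and has a smooth and proper dg enhancement. The grade shift $\tau E=E(1)$ satisfies $\tau^d=[2]$, and the Serre functor is $\tau^{-n}[n]$. The Koszul factorization of the residue field gives
\[
\chi(\C(j),\C(0))=\sum_{p\equiv j \bmod d}(-1)^p\binom{n}{p}.
\]
We also have $\sum_{j=0}^{d-1}[\C(j)]=0$, because the quotient of $R$ by $n-1$ general linear forms is the perfect module $\C[x]/(x^d)$.

For $1\le k\le d-1$ we define
\begin{equation}\label{eq:Zk}
Z_k(E)=(1-\zeta^k)^{-n}\sum_{j=0}^{d-1}\chi(\C(j),E)\,\zeta^{jk}.
\end{equation}
Then $Z_k(\tau E)=\zeta^kZ_k(E)$, $Z_k(\C(j))=\zeta^{jk}$ and $Z_{d-k}=\overline{Z_k}$. Hence $t^j\mapsto[\C(j)]$ embeds $\Lambda$ into $K(\dD)$, and $Z_k(\gamma)=\gamma(\zeta^k)$. Fourier inversion gives
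\begin{equation}\label{eq:Euler}
\chi(\gamma,E)=\frac1d\sum_{k=1}^{d-1}(1-\zeta^k)^n\,\overline{Z_k(\gamma)}\,Z_k(E),\qquad\gamma\in\Lambda_\R .
\end{equation}
The numbers $\chi(\C(j),E)$ count, with signs, the generators of the factorization $E$ in each degree modulo $d$. Thus $Z_1$ is a constant multiple of the supertrace central charge of \cite{Wal}, \cite{To1}.

\begin{thm}[\cite{ALT}]\label{thm:ALT}
For $n\ge3$, there is a stability condition $\sigma_G=(Z_1,\pP_G)$ on $\HMF(W)$ with $\tau\pP_G(\phi)=\pP_G(\phi+2/d)$ for all $\phi$. It has a mass-Hom bound.
\end{thm}

From now on, $\phi^\pm$ and $m$ without a subscript refer to $\sigma_G$.

\subsection{Orlov's theorem}
Let $X=(W=0)\subset\mathbb{P}^{n-1}$, $n\ge2$.

\begin{thm}[{\cite{Orl}, \cite[Proposition~5.8]{BFK}}]\label{thm:Orlov}
\leavevmode
\begin{enumerate}
\item If $n=d$, there is an equivalence $D^b\Coh(X)\cong\HMF(W)$ which sends $\oO_X$ to $\C(0)$, and under which $\tau$ corresponds to $\mathrm{ST}_{\oO_X}\circ\otimes\oO_X(1)$. Here $\mathrm{ST}_{\oO_X}$ is the spherical twist.
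\item If $n<d$, then $\HMF(W)$ has a semiorthogonal decomposition into $d-n$ exceptional objects of the form $\C(j)$ and a copy of $D^b\Coh(X)$.
\end{enumerate}
\end{thm}

In (1) we have composed Orlov's functor with a shift and a power of $\tau$. Since $[\tau E]=[E\otimes\oO_X(1)]-\chi(E\otimes\oO_X(1))[\oO_X]$, the lattice $\Lambda$ is then generated by the classes $[\oO_X(j)]$.

\section{Restriction to linear sections}

\subsection{Induced stability conditions}
Let $n\ge2$, and let $x$ be a linear form such that $W'=W|_{x=0}$ has an isolated singularity. Put $\dD'=\HMF(W')$. The quotient map $R\to R/(x)$ gives a functor $i_\ast\colon\dD'\to\dD$ with left adjoint $i^\ast$. Both commute with $\tau$. With $T=\tau^{-1}[1]$, we have the usual distinguished triangles for a Cartier divisor:
\begin{equation}\label{eq:tri}
F\to i_\ast i^\ast F\to TF,\qquad TE\to i^\ast i_\ast E\to E .
\end{equation}
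We have $i_\ast\C(j)=\C(j)$, so $[i^\ast\C(j)]=[\C(j)]-[\C(j-1)]$. By adjunction, (\ref{eq:Zk}) and (\ref{eq:tri}),
\begin{equation}\label{eq:Zi}
Z_k(i_\ast E)=Z_k(E),\qquad Z_k(i^\ast F)=(1-\zeta^{-k})Z_k(F).
\end{equation}

The image of $i^\ast$ split-generates $\dD'$. Indeed, the second triangle gives a morphism $E\to E(-1)[2]$ whose cone lies in that image. The composition of $ad$ such morphisms belongs to $\Hom(E,E[a(2d-2)])$, which vanishes for $a\gg0$. Hence $E$ is a direct summand of an iterated extension of objects in the image. In particular, $i_\ast E=0$ implies $E=0$.

The next proposition follows \cite{Pol} and \cite{ALT}. We include the proof, since we also need it away from the Gepner point.

\begin{prop}\label{prop:res}
Let $\sigma=(Z_\sigma,\pP)$ be a stability condition on $\dD$ such that $T\pP(\phi)\subset\pP((\phi,\infty))$ for all $\phi$. Then
\[
\pP'(\phi)=\{E\in\dD' : i_\ast E\in\pP(\phi)\}
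\]
is the slicing of a stability condition on $\dD'$ with central charge $Z_\sigma\circ i_\ast$. The functor $i_\ast\colon\pP'(\phi)\to\pP(\phi)$ is fully faithful and sends stable objects to stable objects.
\end{prop}

\begin{proof}
Let $\widehat{\dD}$ and $\widehat{\dD}'$ be the derived categories of dg modules over the enhancements. The functors $i^\ast,i_\ast$ extend to an adjoint pair preserving direct sums. Fix $\phi$. Give $\widehat{\dD}$ the t-structure generated by $\pP((\phi,\infty))$, which restricts to the one defined by $\sigma$ on $\dD$. Give $\widehat{\dD}'$ the t-structure generated by $i^\ast\pP((\phi,\infty))$. The functor $i_\ast$ is left t-exact by adjunction. It is right t-exact by the first triangle of (\ref{eq:tri}) and the hypothesis.

Let $M$ be a truncation of an object $E\in\dD'$. Then $i_\ast M$ is a truncation of $i_\ast E$, so it lies in $\dD$. Thus $\Hom^\ast(i^\ast F,M)$ is finite dimensional for all $F\in\dD$, and therefore $\Hom^\ast(G,M)$ is finite dimensional for all $G\in\dD'$. As $\dD'$ is smooth, this implies $M\in\dD'$ by \cite[Lemma~2.8]{TV}.

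So the t-structure restricts to $\dD'$. Since $i_\ast$ is t-exact and kills no non-zero object, its two halves are the preimages of $\pP((\phi,\infty))$ and $\pP((-\infty,\phi])$. This gives the Hom-vanishing for $\pP'$. Truncating $E$ at the phases of the HN factors of $i_\ast E$ gives its HN filtration. The support property with respect to the class of $i_\ast E$ is inherited from $\sigma$.

For $E,E'\in\pP'(\phi)$, the objects $TE$ and $TE[1]$ have no non-zero morphism to $E'$. The second triangle of (\ref{eq:tri}) then gives $\Hom(E,E')=\Hom(i_\ast E,i_\ast E')$.

Finally let $E\in\pP'(\phi)$ be stable, and let $F\subset i_\ast E$ be a subobject in $\pP(\phi)$. We have $i^\ast F\in\pP'([\phi,\infty))$. Let $Q$ be its HN factor of phase $\phi$, or zero if there is none. For $G\in\pP(\phi)$, the map
\[
\Hom(i_\ast Q,G)=\Hom(i_\ast i^\ast F,G)\to\Hom(F,G)
\]
is injective, because $\Hom(TF,G)=0$. Hence $F\to i_\ast Q$ is surjective in $\pP(\phi)$. It is also injective, since $F\to i_\ast E$ factors through it. So $F=i_\ast Q$ for a subobject $Q\subset E$, and $F$ is zero or $i_\ast E$.
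\end{proof}

We now fix $W$ in $n\ge3$ variables. By Bertini's theorem, a general flag of linear subspaces gives forms $W_r$ in $r$ variables with isolated singularities. Writing $\dD_r=\HMF(W_r)$, we obtain functors
\[
\dD_1\to\dD_2\to\cdots\to\dD_n=\dD
\]
which are the identity on $\Lambda$. Put $\eta=1/(8d)$.

Any $\sigma$ with $\dist(\sigma,\sigma_G)\le\eta$ satisfies the hypothesis of Proposition~\ref{prop:res}, since $1-2/d>2\eta$. The hypothesis passes to the induced stability condition. So $\sigma$ and $\sigma_G$ induce stability conditions on every $\dD_r$, which we denote by the same letters. Push-forward preserves HN filtrations and masses. On each $\dD_r$ we still have $\dist(\sigma,\sigma_G)\le\eta$, and $\tau$ still raises $\sigma_G$-phases by $2/d$.

All these stability conditions have mass-Hom bounds. Indeed, a $\sigma$-semistable object $E$ satisfies $m(E)\le|Z_1(E)|/\cos\pi\eta$, and $|Z_1(E)|$ is bounded by a constant times $|Z_\sigma(E)|$ by the support property. By (\ref{eq:mass}), the bound for $\sigma_G$ on $\dD$ implies one for $\sigma$. It passes to $\dD_r$ by adjunction and split-generation.

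\subsection{One variable}
The indecomposable objects of $\dD_1$ are the modules $(\C[x]/(x^a))(j)$ with $1\le a\le d-1$. They are all $\sigma_G$-semistable. Indeed, if $\phi^-(A)>\phi^+(B)$, then $\Hom(B,A[1])=\Hom(A,\tau^{-1}B)^\vee=0$, so every HN filtration splits.

Put $l=2j-a+1$. After an even shift, we obtain for every $1\le a\le d-1$ and every integer $l\not\equiv a \bmod 2$ an object
\begin{equation}\label{eq:R}
R_{a,l}\in\pP_G(l/d),\qquad Z_k(R_{a,l})=e^{\pi\sqrt{-1}kl/d}\,\frac{\sin(\pi ka/d)}{\sin(\pi k/d)}.
\end{equation}
We denote its class by $r_{a,l}\in\Lambda$, and we regard $R_{a,l}$ as an object of any $\dD_r$ by push-forward.

\subsection{A BG type inequality}
Let $c_k$ be the maximum of $|Z_k(R_{a,l})|/|Z_1(R_{a,l})|$ over $a$ and $l$. It depends only on $d$ and $k$.

\begin{prop}\label{prop:BG}
Every $E\in\dD_r$ satisfies $|Z_k(E)|\le c_k\sin(\pi k/d)^{1-r}\,m(E)$.
\end{prop}

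\begin{proof}
For $r=1$, decompose $E$ into indecomposable objects. For $r>1$, (\ref{eq:mass}) and (\ref{eq:tri}) give
\[
m(i^\ast E)=m(i_\ast i^\ast E)\le m(E)+m(TE)=2m(E),
\]
while $|Z_k(i^\ast E)|=2\sin(\pi k/d)|Z_k(E)|$ by (\ref{eq:Zi}). The claim follows by induction.
\end{proof}

\section{Existence of stable objects}
Until the end of the proof of Theorem~\ref{thm:main}, objects and Euler forms are taken in $\dD_2$.

\subsection{The Euler form in two variables}
The Serre functor of $\dD_2$ is $\tau^{-2}[2]$.

\begin{lem}\label{lem:vanish}
Suppose that the $\sigma_G$-phases of $A$ and $B$ lie in a common interval of length less than $4/d$. Then $\Hom(A,B[p])=0$ for $p\neq0,1$. If the length is less than $2/d$, then $\chi(\tau A,B)\le0$.
\end{lem}

\begin{proof}
The vanishing for $p<0$ holds because $4/d<1$. For $p\ge2$, the dual space is $\Hom(B[p-2],\tau^{-2}A)$, which vanishes because $\phi^-(B)>\phi^+(A)-4/d$. If the length is less than $2/d$, the first statement applies to $\tau A$ and $B$, and moreover $\Hom(\tau A,B)=0$.
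\end{proof}

Let $N\subset K(\dD_2)_\R$ be the common kernel of the $Z_k$. Then $K(\dD_2)_\R=\Lambda_\R\oplus N$, and both summands are preserved by $\tau$. We write $E_N$ for the component of $[E]$ in $N$. Put $s_k=|1-\zeta^k|^2$.

\begin{lem}\label{lem:Euler}
The restriction of $\chi$ to $N$ is symmetric and positive definite, and
\[
\chi(A,B)=-\frac1d\sum_{k=1}^{d-1}s_k\,\zeta^k\,\overline{Z_k(A)}\,Z_k(B)+\chi(A_N,B_N).
\]
\end{lem}

\begin{proof}
We have $\chi(\Lambda,N)=0$ by (\ref{eq:Euler}). The Serre functor preserves $\Lambda$, so also $\chi(N,\Lambda)=0$. The formula now follows from (\ref{eq:Euler}) and $(1-\zeta^k)^2=-s_k\zeta^k$. Since $N$ is orthogonal to all $\C(j)$, Theorem~\ref{thm:Orlov}~(2) shows that it lies in the real Grothendieck group of $(W_2=0)\subset\mathbb{P}^1$. This is a set of $d$ reduced points, whose Euler form is the standard form on $\R^d$.
\end{proof}

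\subsection{A Hodge index type inequality}
The following proposition is the key step.

\begin{prop}\label{prop:key}
There is $\varepsilon_0>0$, depending only on $d$, with the following property. Let $A,B$ be non-zero objects such that
\begin{itemize}
\item $\gamma=[A]+[B]$ belongs to $\Lambda\cap\mathcal{C}_{\varepsilon_0}$;
\item the $\sigma_G$-phases of $A$ and $B$ lie in a common interval of length less than $2/d$;
\item $\phi^-(A)\ge\phi^+(B)-2\eta$.
\end{itemize}
Then $\chi(A,B)<0$.
\end{prop}

\begin{proof}
Set
\[
\kappa=\max\{0,\cos(4\pi/d)\},\qquad \rho=\cos(2\pi/d+2\pi\eta)-\kappa .
\]
We have $\rho>0$, since $2\pi/d+2\pi\eta=9\pi/(4d)$ is less than both $\pi/2$ and $4\pi/d$. By Lemma~\ref{lem:vanish}, it is enough to show that
\[
\beta=\chi(A,B)-\kappa\,\chi(\tau A,B)
\]
is negative. We have $B_N=-A_N$, so Lemma~\ref{lem:Euler} gives
\[
\beta=\sum_{k=1}^{d-1}\beta_k-\bigl(\chi(A_N,A_N)-\kappa\chi(\tau A_N,A_N)\bigr),
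\]
where
\[
\beta_k=-\frac{s_k}{d}\Ree\Bigl((\zeta^k-\kappa)\overline{Z_k(A)}Z_k(B)\Bigr).
\]
The term in the bracket is non-negative by the Cauchy-Schwarz inequality, because $\tau$ is an isometry of $N$ and $0\le\kappa\le1$.

Put $a=m(A)$ and $b=m(B)$. Let $A'$ and $B'$ be HN factors of $A$ and $B$, and let $\theta/\pi$ be the phase of $A'$ minus the phase of $B'$. Then $-2\pi\eta\le\theta\le2\pi/d$, so
\[
\Ree\bigl((\zeta-\kappa)e^{-\sqrt{-1}\theta}\bigr)=\cos(2\pi/d-\theta)-\kappa\cos\theta\ge\rho .
\]
Summing over all pairs of factors, we obtain
\[
\beta_1=\beta_{d-1}\le-\frac{s_1\rho}{d}\,ab .
\]

Next let $2\le k\le d-2$, so that $\cos(2\pi k/d)\le\kappa$. Substituting $Z_k(B)=Z_k(\gamma)-Z_k(A)$ gives
\[
\beta_k=\frac{s_k}{d}\Bigl((\cos(2\pi k/d)-\kappa)|Z_k(A)|^2-\Ree\bigl((\zeta^k-\kappa)\overline{Z_k(A)}Z_k(\gamma)\bigr)\Bigr)\le\frac8d|Z_k(A)||Z_k(\gamma)|.
\]
Substituting for $Z_k(A)$ instead gives the same bound with $B$ in place of $A$. By Proposition~\ref{prop:BG}, there is a constant $C$, depending only on $d$, with $|Z_k|\le Cm$ on $\dD_2$. Also $|Z_k(\gamma)|\le\varepsilon_0|Z_1(\gamma)|\le\varepsilon_0(a+b)$. Hence
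\[
\sum_{k=2}^{d-2}\beta_k\le8C\varepsilon_0\min\{a,b\}(a+b)\le16C\varepsilon_0\,ab .
\]
Thus $\beta<0$ whenever $\varepsilon_0<s_1\rho/(8Cd)$.
\end{proof}

\subsection{From a narrow interval to a stable object}

\begin{prop}\label{prop:exist}
Let $\gamma\in\Lambda\cap\mathcal{C}_{\varepsilon_0}$. Suppose that $\gamma$ is the class of an object whose $\sigma_G$-phases lie in a closed interval of length at most $1/d$. Then, for any $\sigma$ as above with $\dist(\sigma,\sigma_G)\le\eta$, there are $\sigma$-stable objects of class $\gamma$, and they form a family of dimension $1-\chi(\gamma,\gamma)$.
\end{prop}

\begin{proof}
\emph{Step 1. There is a $\sigma$-semistable object of class $\gamma$.}

The given object lies in $\pP(I)$, where $\pP$ is the slicing of $\sigma$ and $I$ is a closed interval of length $|I|=1/d+2\eta$. The $\sigma_G$-phases of all objects of $\pP(I)$ lie in an interval of length $1/d+4\eta<2/d$.

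For $E\in\pP(I)$ of class $\gamma$, let $A\to E\to B$ be the triangle in which $A$ is the $\sigma$-HN factor of largest phase $\phi$. We have $|Z_\sigma(A)|\le|Z_\sigma(\gamma)|/\cos(\pi|I|/2)$. So the pair $(\phi,|Z_\sigma(A)|)$ takes only finitely many values. Choose $E$ for which it is lexicographically minimal. We claim that $B=0$.

Suppose not. Since $\phi^+_\sigma(B)<\phi$, Proposition~\ref{prop:key} applies and gives $\chi(A,B)<0$. By Lemma~\ref{lem:vanish}, there is a non-split triangle
\[
B\to E'\to A .
\]
The object $E'$ lies in $\pP(I)$, has class $\gamma$, and satisfies $\phi_\sigma^+(E')\le\phi$. By minimality, its first HN factor $F$ has phase $\phi$.

Let $K$ be the kernel of $F\to E'\to A$ in the abelian category $\pP(\phi)$. The morphism $K\to E'$ factors through $B$, so it is zero. But $\Hom(K,F)\to\Hom(K,E')$ is injective, so $K=0$. The injection $F\to A$ is not an isomorphism, because the triangle does not split. Hence $|Z_\sigma(F)|<|Z_\sigma(A)|$, which contradicts the choice of $E$.

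\emph{Step 2. A general such object is $\sigma$-stable.}

The category $\dD_2$ has a full exceptional collection, so $K(\dD_2)$ is its numerical Grothendieck group. For $u\in K(\dD_2)$, let $\mM(u)$ be the stack of objects of class $u$ in $\pP(\phi)$, given by Theorem~\ref{thm:HLR}. By Lemma~\ref{lem:vanish}, objects of $\pP(\phi)$ have only $\Hom$ and $\Ext^1$ between them. So $\mM(u)$ is smooth of pure dimension $-\chi(u,u)$ when it is non-empty. By Step 1, $\mM(\gamma)$ is non-empty.

Let $\gamma=u+w$, where $u$ and $w$ are classes of non-zero objects of $\pP(\phi)$. The stack of exact sequences $0\to A\to E\to B\to0$ in $\pP(\phi)$ with $[A]=u$ and $[B]=w$ maps to $\mM(u)\times\mM(w)$ with fibers $[\Ext^1(B,A)/\Hom(B,A)]$. Its dimension is therefore
\[
-\chi(u,u)-\chi(w,w)-\chi(w,u)=\dim\mM(\gamma)+\chi(u,w),
\]
and this is less than $\dim\mM(\gamma)$ by Proposition~\ref{prop:key}. Its morphism to $\mM(\gamma)$ is representable, so the image has smaller dimension than $\mM(\gamma)$.

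There are only finitely many such pairs $(u,w)$, because the mass-Hom bound bounds their Euler pairings with a basis of $K(\dD_2)$. Hence a dense open substack of $\mM(\gamma)$ consists of stable objects. Their automorphism group is $\C^\ast$, so they form a family of dimension $1-\chi(\gamma,\gamma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to verify the hypothesis of Proposition~\ref{prop:exist}. Consider the real plane
\begin{equation}\label{eq:Pi}
\Pi=\{\gamma\in\Lambda_\R : Z_k(\gamma)=0\text{ for }2\le k\le d-2\},
\end{equation}
which $Z_1$ identifies with $\C$.

\begin{lem}\label{lem:cone}
Every $0\neq\delta\in\Pi$ lies in an open cone $V\subset\Lambda_\R$, independent of $W$, such that each $\gamma\in\Lambda\cap V$ is the class of an object whose $\sigma_G$-phases lie in a closed interval of length $1/d$.
\end{lem}

\begin{proof}
Fix an integer $l$. The $d-1$ classes
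\begin{equation}\label{eq:basis}
r_{a,l}\quad(a\not\equiv l \bmod 2),\qquad r_{a,l+1}\quad(a\equiv l\bmod 2)
\end{equation}
are sums of powers of $t$ over nested intervals of lengths $1,\dots,d-1$. So they form a $\Z$-basis of $\Lambda$. Put
\[
\delta_l=\sum_{a\not\equiv l}\sin(\pi a/d)\,r_{a,l}.
\]
We have $(-1)^{a+1}\sin(\pi a/d)=\sin(\pi(d-1)a/d)$, and the vectors $(\sin(\pi ka/d))_a$ for $1\le k\le d-1$ are pairwise orthogonal. By (\ref{eq:R}), it follows that $\delta_l\in\Pi$ and that $Z_1(\delta_l)$ has argument $\pi l/d$.

Suppose that $\delta$ lies strictly between the rays of $\delta_l$ and $\delta_{l+1}$. Then all its coordinates in the basis (\ref{eq:basis}) are positive. We take for $V$ the open cone spanned by this basis, and use direct sums of the objects $R_{a,l}$ and $R_{a,l+1}$.

It remains to treat $\delta=\delta_l$, which lies on the boundary of that cone. For $M\gg0$, put
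\[
e=\sum_{a\not\equiv l}\lfloor M\sin(\pi a/d)\rfloor\,r_{a,l}.
\]
For each $a\equiv l$, the classes $e+r_{a,l\pm1}$ then lie in $\mathcal{C}_{\varepsilon_0}$, and the arguments of their central charges are within $\pi/(2d)$ of $\pi l/d$. Each of them satisfies the hypothesis of Proposition~\ref{prop:exist}. Applying that proposition to $\sigma_G$, we find semistable objects $S_a^\pm$ of class $e+r_{a,l\pm1}$. After an even shift, their phases are within $1/(2d)$ of $l/d$.

Write $\gamma\in\Lambda$ as $\sum u_ar_{a,l}+\sum w_ar_{a,l+1}$ in the basis (\ref{eq:basis}). By (\ref{eq:R}) we have
\[
r_{a,l+1}+r_{a,l-1}=r_{a-1,l}+r_{a+1,l},
\]
where $r_{0,l}=r_{d,l}=0$. Subtract from $\gamma$ the class $w_a[S_a^+]$ for each $w_a\ge0$, and the class $|w_a|[S_a^-]$ for each $w_a<0$. The result is an integral combination of the $r_{a,l}$. Its coefficients differ from the $u_a$ by at most $(M+2)\sum|w_a|$.

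Let $V$ be the open cone defined by $\min u_a>(M+2)\sum|w_a|$. It contains $\delta_l$. Each $\gamma\in\Lambda\cap V$ is the class of a direct sum of the objects $R_{a,l}$ and $S_a^\pm$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The unit circle of $\Pi$ is compact, so there is $0<\varepsilon\le\varepsilon_0$ such that $\mathcal{C}_\varepsilon$ is covered by the cones of Lemma~\ref{lem:cone}. By Proposition~\ref{prop:exist}, each $\gamma\in\Lambda\cap\mathcal{C}_\varepsilon$ is the class of a family of $\sigma$-stable objects of $\dD_2$ of dimension
\begin{equation}\label{eq:dim}
1-\chi(\gamma,\gamma)=1+\frac1d\sum_{k=1}^{d-1}s_k\cos(2\pi k/d)|Z_k(\gamma)|^2 .
\end{equation}
Since $\cos(2\pi/d)>0$, this is at least $c|Z_1(\gamma)|^2$ for some $c>0$, after decreasing $\varepsilon$. By Proposition~\ref{prop:res}, the push-forwards of these objects to $\dD$ are $\sigma$-stable and pairwise non-isomorphic, and they have class $\gamma$.
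\end{proof}

\section{Quintic 3-folds and attractor classes}

\subsection{The lattice of a quintic 3-fold}
Let $n=d=5$, so that $\zeta=\alpha$ and $Z_1$ identifies $\Lambda$ with $\Z[\alpha]$. We use the equivalence of Theorem~\ref{thm:Orlov}~(1). The function $Z$ of the introduction satisfies $Z\circ\tau=\alpha Z$ by \cite[Section~3]{To2}, and $Z(\oO_X)=1$. As $\Lambda$ has rank four, it follows that $Z=Z_1$ and $Z'=Z_2$.

The lattice $\Lambda$ contains the structure sheaves $\oO_{H^p}$ of linear sections. Given $E$, subtract integral multiples of $[\oO_X]$ and $[\oO_H]$ to obtain a class $u$ with $\ch_0(u)=\ch_1(u)=0$. Then $e=H\ch_2(u)$ is an integer. Since $\chi(\oO_{H^2})=-5$ and $\chi(\oO_{H^3})=5$, we have
\[
5\ch(u)=e\ch(\oO_{H^2})+(\chi(u)+e)\ch(\oO_{H^3}).
\]
So $5\ch(E)$ is the Chern character of an element of $\Lambda$.

\subsection{Proof of Theorem~\ref{thm:quintic}}
Let $\varphi=(1+\sqrt5)/2$ and $\omega=e^{\pi\sqrt{-1}/5}=-\alpha^3$. A prime will denote the Galois conjugation $\alpha\mapsto\alpha^2$, so that $\varphi'=-1/\varphi$. For every $l$, the two objects $R_{a,l}$ of phase $l/5$ have central charges $\omega^l$ and $\varphi\omega^l$. Hence $c_2=1$, and part (1) is Proposition~\ref{prop:BG} with $r=5$ and $k=2$.

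For part (2), put $z=Z(\gamma)$, so that $|z'|\le|z|/10$. We work in $\dD_2$, and replace Lemma~\ref{lem:cone} and Proposition~\ref{prop:key} by two explicit statements.

\begin{lem}\label{lem:cone5}
The class $\gamma$ is represented by an object whose $\sigma_G$-phases lie in a closed interval of length $3/5$.
\end{lem}

\begin{proof}
Applying powers of $\tau$ and $[1]$, we may assume that $\arg z\in[\pi/5,2\pi/5]$. The elements $1$ and $\omega^3=-\alpha^4$ form a basis of $\Z[\alpha]$ over $\Z[\varphi]$. Write $z=u+w\omega^3$ in this basis. By the sine rule,
\[
u,w\ge\frac{\sin(\pi/5)}{\sin(3\pi/5)}|z|=\frac{|z|}{\varphi}.
\]
Since $(\omega^3)'=\omega$, we have $z'=u'+w'\omega$, and so
\[
|u'|,|w'|\le\frac{|z'|}{\sin(\pi/5)}<0.18|z|<\frac{|z|}{\varphi^3}.
\]
Write $u=u_0+u_1\varphi$ with $u_0,u_1\in\Z$. Then $\sqrt5\,u_1=u-u'$ and $\sqrt5\,u_0=u/\varphi+\varphi u'$ are both positive. The same holds for $w$. Thus $\gamma$ is the class of a direct sum of objects $R_{a,0}$ and $R_{a,3}$.
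\end{proof}

\begin{lem}\label{lem:key5}
Let $A,B$ be non-zero objects with $[A]+[B]=\gamma$. Suppose that their $\sigma_G$-phases lie in a common interval of length $3/5$, and that $\phi^-(A)\ge\phi^+(B)$. Then $\chi(A,B)<0$.
\end{lem}

\begin{proof}
We follow the proof of Proposition~\ref{prop:key}, where now $\kappa=0$. The angles $\theta$ lie in $[0,3\pi/5]$, so $\cos(2\pi/5-\theta)\ge\cos(2\pi/5)$. Let $a\le b$ be the two masses $m(A)$ and $m(B)$, and let $y$ be the value of $|Z'|$ on the object of mass $a$. Lemma~\ref{lem:Euler} gives
\[
\frac{5}{2s_2}\chi(A,B)\le-\frac{s_1}{s_2}\cos(2\pi/5)\,ab-\cos(\pi/5)\,y^2+\frac{y(a+b)}{10}.
\]
The coefficient $(s_1/s_2)\cos(2\pi/5)$ is greater than $0.118$. By Proposition~\ref{prop:BG}, we have $y\le a/\sin(2\pi/5)<1.06a$, so $yb/10<0.106ab$. Finally,
\[
\frac{ya}{10}-\cos(\pi/5)\,y^2\le\frac{a^2}{400\cos(\pi/5)}<0.004ab .
\]
The right hand side of the first inequality is therefore negative.
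\end{proof}

We now repeat the proof of Proposition~\ref{prop:exist} with $\sigma=\sigma_G$ and with $I$ the interval of Lemma~\ref{lem:cone5}. Lemma~\ref{lem:key5} takes the place of Proposition~\ref{prop:key}, and the Hom-vanishing of Lemma~\ref{lem:vanish} applies because $3/5<4/5$. We obtain a family of $\sigma_G$-stable objects of class $\gamma$. By (\ref{eq:dim}), its dimension is
\[
1+\frac25\Bigl(s_1\cos(2\pi/5)|z|^2-s_2\cos(\pi/5)|z'|^2\Bigr)>\frac25(0.427-0.030)|z|^2>\frac{|z|^2}{7}.
\]
Pushing it forward to $\dD_5\cong D^b\Coh(X)$ proves part (2). \qed

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Under $(Z,Z')$, both $\Lambda$ and the group of all Chern characters are lattices in $\C^2$. The rays through points of $\Lambda$ are dense in the cone $|Z'|\le|Z|/10$, which gives the first claim. For fixed $\lambda>0$, the region $|Z'|\le\lambda|Z|\le\lambda M$ has volume proportional to $M^4$. The second claim follows by applying this with the two constants of Theorem~\ref{thm:quintic}.
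\end{proof}

\subsection{Attractor classes}\label{subsec:attr}

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
Here $n=d$, and $\chi$ is the Euler form of $X$. By (\ref{eq:Euler}), it is non-degenerate on $\Lambda_\R$. For $\sigma$ near $\sigma_G$, the functions $\Ree Z_\sigma$ and $\Imm Z_\sigma$ are linearly independent on $\Lambda_\R$. The attractor classes for $\sigma$ are then the non-zero vectors of a real plane $\Pi_\sigma$, which depends continuously on $\sigma$. Again by (\ref{eq:Euler}), $\Pi_{\sigma_G}$ is the plane $\Pi$ of (\ref{eq:Pi}). So on a neighborhood $U$ of $\sigma_G$ we have both $\Pi_\sigma\setminus\{0\}\subset\mathcal{C}_\varepsilon$ and $\dist(\sigma,\sigma_G)\le1/(8d)$. The claim follows from Theorem~\ref{thm:main}.
\end{proof}

We finish by stating the result in terms of the periods of the mirror quintic. Let $\psi$ be the parameter of the mirror family, with the Gepner point at $\psi=0$. The period central charge $Z_\psi$ is written as a power series in \cite[Subsection~3.2]{To2}. Its coefficients of $\psi$ and $\psi^2$ are non-zero multiples of $Z$ and $Z'$. After rescaling, we therefore have
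\[
Z_\psi=Z+b\,\psi Z'+O(\psi^2),\qquad b\neq0 .
\]
By Bridgeland's deformation theorem \cite{Bri}, $Z_\psi$ is the central charge of a stability condition $\sigma_\psi\in U$ for small $|\psi|$. We call $\psi$ an \emph{attractor point} of $\gamma$ if $\gamma$ is an attractor class for $\sigma_\psi$.

\begin{cor}
Let $X$ be a smooth quintic 3-fold. There is a disc $\Delta$ around $\psi=0$ with the following properties.
\begin{enumerate}
\item If $\gamma$ is the Chern character of an object of $D^b\Coh(X)$ and has an attractor point $\psi\in\Delta$, then $5p\gamma$ is the Chern character of a $\sigma_\psi$-stable object for every integer $p\ge1$.
\item These attractor points are dense in $\Delta$. Every $\gamma\ne0$ with $|Z'(\gamma)|/|Z(\gamma)|$ sufficiently small has an attractor point in $\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem~\ref{thm:attractor}, since $5\gamma\in\Lambda$. For (2), consider the map
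\[
\C^\ast\times\Delta\to\Hom(\Lambda,\R),\qquad(\lambda,\psi)\mapsto\Ree(\lambda Z_\psi).
\]
Its differential is invertible along $\psi=0$, because $b\neq0$. It commutes with multiplication by positive real numbers, so it is an open map once $\Delta$ is small. We identify the target with $\Lambda_\R$ by $\chi$. The preimage of the rational classes is then dense, and the image is an open cone containing $\Pi\setminus\{0\}$. This proves both statements.
\end{proof}

\end{document}
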